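# An elementary proof of the quasi-isometric classification of right-angled n-tree groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrstock, Januszkiewicz and Neumann proved that two right-angled $n$-tree groups are quasi-isometric if and only if certain finite coloured trees are bisimilar. We give a short, self-contained proof. For necessity, a count of paths replaces asymptotic cones and the Kapovich–Leeb argument. For sufficiency, an explicit bijection that is isometric on the gluing flats replaces the Behrstock–Neumann extension theorem for coloured fattened trees. The only tool we import is the Bass–Serre tree of a graph of groups.

## 1. Introduction

### The theorem

Fix $n\ge1$. Let $\mathcal T_n$ be the smallest class of simplicial complexes that contains the $n$-simplex and is closed under gluing two complexes along an $(n-1)$-simplex. For $K\in\mathcal T_n$, let $A_K$ be the right-angled Artin group on the 1-skeleton of $K$, with its standard word metric.

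A *chamber* is an $n$-simplex of $K$. The vertices of $K$ can be coloured by $0,\dots,n$ so that every chamber has all the colours, and this colouring is unique up to permutation. A *spine* is an $(n-1)$-simplex $\tau$ that lies in at least two chambers. The union of these chambers is a *star* $P=\tau*S$. Here $|S|\ge2$, and all vertices in $S$ have the colour missing from $\tau$. We call this the *colour of $P$*. A chamber is *shared* if it lies in at least two stars.

Let $\Gamma(K)$ be the bipartite incidence graph of stars and shared chambers. Stars keep their colours, and all shared chambers get one extra colour $\mathbf f$.

A *weak covering* of coloured graphs is a surjective, colour-preserving graph homomorphism $\pi$ such that, for every vertex $x$, each edge at $\pi(x)$ is the image of an edge at $x$. Multiple edges are allowed. Two coloured graphs are *bisimilar* if they weakly cover a common graph. If $K$ is a simplex, then $\Gamma(K)$ is empty and is bisimilar only to itself.

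**Theorem** (Behrstock–Januszkiewicz–Neumann [BJN, Theorem 1.1]). *Let $K,K'\in\mathcal T_n$. Then $A_K$ and $A_{K'}$ are quasi-isometric if and only if $\Gamma(K)$ and $\Gamma(K')$ are bisimilar after a permutation of the colours $0,\dots,n$ in one of them.*

### Previous proofs

The case $n=1$ is due to Behrstock and Neumann [BN], building on Kapovich and Leeb [KL]. The only proof for all $n$ that I know of is the one in [BJN]. It has two substantial inputs.

* Necessity adapts the proof in [KL] that quasi-isometries preserve the geometric decomposition of a Haken manifold. One analyses bilipschitz embeddings and separation in asymptotic cones, and then returns to the group using CAT(0) geometry.
* Sufficiency quotes [BN, Theorem 1.3], which extends bilipschitz boundary maps over coloured fattened trees. That theorem is proved by surgeries that adjust densities, followed by an infinite sequence of surgeries that correct colours while keeping the distortion bounded.

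Later work gives other tools. Huang [H] and Bader, Bensaid and Petyt [BBP] control images of flats through the structure of quasiflats in cube complexes. Margolis [M] generalises the case $n=1$, using the quasi-isometry invariance of JSJ decompositions. These results apply much more widely, but they rest on considerable machinery.

### What is new

The theorem is not new. The contribution is a proof in which each of the two inputs above is replaced by an elementary lemma.

1. **Lemma 1** shows that a coset of the $\mathbb Z^{n+1}$ of a shared chamber cannot be coarsely separated in $A_K$ by a set of growth $O(r^n)$. The proof is one double count, at one finite scale. It follows quickly that these cosets are preserved, with no limits, topology or curvature.
2. **Lemma 5** matches free groups with labelled families of lines, by a map that is an isometry on every line. The map is defined in one pass, by giving each point an address. Maps on adjacent pieces then agree on a whole flat as soon as they agree at one point, so there is no boundary distortion to repair.

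Several ideas are borrowed. The piece-by-piece construction comes from [BN], where it is also remarked that boundary constant $1$ can be achieved in the uncoloured setting. Reading colours from dimensions of coarse intersections comes from [BJN]. The shift along a ray in Lemma 5 is in the spirit of Papasoglu and Whyte [PW]. The double count is the method of canonical paths [JS]. The edge-orientation argument and the description of coarse intersections are standard; compare [MSW].

The growth of separating sets was developed as an invariant by Bensaid, Genevois and Tessera [BGT1, BGT2, BGT3]. They show that a set coarsely separating $\mathbb Z^{n+1}$ has growth of degree at least $n$. That is exactly the growth of our edge groups, so it does not suffice here. Lemma 1 improves on it by using paths that leave the flat.

## 2. Two splittings

If $L\subset K$ is a simplex or a star, let $A_L$ be the subgroup generated by its vertices. Killing the other generators retracts $A_K$ onto $A_L$. Hence $A_L$ is the right-angled Artin group on those vertices, and it is isometrically embedded. For a chamber $\sigma$ and a star $P=\tau*S$ we have
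$$A_\sigma\cong\mathbb Z^{n+1},\qquad A_\tau\cong\mathbb Z^n,\qquad A_P=A_\tau\times F(S),$$
where $F(S)$ is the free group on $S$. Write $\sigma_i$ for the vertex of $\sigma$ of colour $i$.

The incidence graph of all chambers and all $(n-1)$-simplices is a tree, in which the simplices containing any given vertex of $K$ form a subtree. This follows by induction, since gluing two complexes wedges their trees at one vertex.

Suppose $K$ is not a simplex. Delete from this tree the $(n-1)$-simplices that are not spines, and then the unshared chambers. Both steps remove only leaves, and what remains is $\Gamma(K)$. So $\Gamma(K)$ is a tree. We use two graphs of groups built on it.

**(A)** Put $A_P$ at each star $P$. Put $A_\sigma$ at each shared chamber $\sigma$ and on the edges at $\sigma$.

**(B)** Put $A_\sigma$ at each shared chamber $\sigma$. Put $A_\tau$ at each star $P=\tau*S$ and on the edges at $P$. For each unshared chamber $\tau*s$, add a loop at $P$ with group $A_\tau$, whose stable letter $s$ centralises $A_\tau$.

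Both have fundamental group $A_K$. Indeed, by the subtree property, the edge relations identify all copies of each vertex of $K$. The remaining relations say exactly that vertices in a common chamber commute.

Call the cosets $gA_P$ *pieces*. Call the cosets $gA_\sigma$, **for shared $\sigma$ only**, *flats*. The Bass–Serre tree [S] of (A) is the incidence graph $T$ of pieces and flats, and $T/A_K=\Gamma(K)$. We colour $T$ accordingly. The quotient map is a weak covering.

The pieces containing the flat $gA_\sigma$ are the $gA_P$ with $P\supset\sigma$, and they have distinct colours. If $K$ has a shared chamber, then every star contains one, so every piece contains infinitely many flats. Primes denote the corresponding objects for $K'$.

## 3. Quasi-isometric implies bisimilar

Write $N_R(W)$ for the $R$-neighbourhood of $W$. For $U\subset A_K$, let $\partial U$ be the set of points of $U$ that have a neighbour outside $U$ in the Cayley graph.

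Call $W$ *$C$-thin* if it has at most $Cr^n$ points in every ball of radius $r\ge1$, and *thin* if this holds for some $C$. Cosets of spine groups are thin, and flats are not. Thinness is preserved, with controlled constants, by finite unions, by bounded neighbourhoods, and by preimages under Lipschitz maps whose fibres have bounded size. Quasi-isometries between our groups are such maps.

### Thin sets do not separate flats

**Lemma 1.** *For every $C$ there is $R$ with the following property. If $\partial U$ is $C$-thin and $E$ is a flat, then $E\cap U$ or $E\setminus U$ lies in $N_R(\partial U)$.*

*Proof.* Translate so that $E=A_\sigma=\mathbb Z^{n+1}$. Fix an integer $r\ge3$ with $r>18(n+1)(n+2)^nC$, and put $R=(n+1)r$. A *cube* is a translate of $\{1,\dots,r\}^{n+1}$ in $E$.

If the conclusion fails, then some cube lies in $U$ and another is disjoint from $U$. Slide one to the other by unit steps. Each step changes the proportion of points in $U$ by at most $1/r$, so for some cube $Q$ this proportion lies in $[\frac13,\frac23]$. Thus at least $\frac29r^{2n+2}$ pairs $(p,q)\in Q^2$ have $p\in U$ and $q\notin U$.

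Since $\sigma$ contains two spines, each vertex $a$ of $\sigma$ lies in a spine. We can therefore fix a generator $t=t_a\notin\sigma$ that commutes with $a$. For $u,ua^k\in Q$ with $k>0$, the *$a$-arch* with these feet is the path with three straight sides
$$u\ \longrightarrow\ ut^k\ \longrightarrow\ ut^ka^k\ \longrightarrow\ ua^k .$$

A point $z\in A_K$ lies on at most $2r$ of the $a$-arches. To see this, note that the image of $z$ under the retraction to $A_\sigma$ determines the line $u\langle a\rangle$ containing the feet. On that line there are fewer than $2r$ possible midpoints for the feet. Distinct arches with the same midpoint are nested in the plane $u\langle a,t\rangle\cong\mathbb Z^2$, and are disjoint.

Join each ordered pair of distinct points $p,q\in Q$ by the path that changes the coordinates of $p$ to those of $q$ in the order $0,\dots,n$, making each change along an arch. Knowing that this path traverses a given arch in a given direction determines $n+2$ of the $2n+2$ coordinates of $(p,q)$. So each arch is used by at most $2r^n$ pairs. Each point of $A_K$ therefore lies on at most
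$$(n+1)\cdot2r\cdot2r^n=4(n+1)r^{n+1}$$
of the paths.

All these paths lie in one ball of radius $(n+2)r$, and those with $p\in U$, $q\notin U$ meet $\partial U$. Hence
$$\tfrac29\,r^{2n+2}\ \le\ 4(n+1)r^{n+1}\cdot C(n+2)^nr^n ,$$
contrary to the choice of $r$. ∎

### Flats go to flats

**Proposition 2.** *Suppose $K'$ is not a simplex, and let $f:A_K\to A_{K'}$ be Lipschitz with fibres of bounded size. Then $f$ maps each flat $E$ into a bounded neighbourhood of a flat.*

*Proof.* Let $\Omega$ be the Bass–Serre tree of splitting (B) of $A_{K'}$. Fix a vertex $o$, and a finite subtree $D$ containing $o$ and $s^{\pm1}o$ for every generator $s$. For a vertex or edge $x$ of $\Omega$, put
$$W_x=\{g\in A_{K'}: x\text{ belongs to }gD\}.$$
These sets have three properties.

1. The sets $W_e$, for edges $e$, are uniformly thin. For a vertex $v$, the set $W_v$ is thin or lies in a bounded neighbourhood of a flat. This holds because $W_x$ is the union, over the finitely many cells $d$ of $D$, of the sets $\{g:gd=x\}$. Each of these is empty, or is both a left coset of the stabiliser of $d$ and a right coset of the stabiliser of $x$.
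2. Each $g$ lies in only finitely many $W_e$, and $W_e\subset W_v$ when $v$ is an endpoint of $e$.
3. If $e$ separates $go$ from $ho$, then every path from $g$ to $h$ in the Cayley graph meets $W_e$. This holds because $[g_1o,g_2o]\subset g_1D$ whenever $g_1$ and $g_2$ are adjacent.

Given an edge $e$, pick one of its two sides, and let $U$ be the set of $x\in A_K$ with $f(x)o$ on that side. By (3), $f(\partial U)$ lies in a uniformly bounded neighbourhood of $W_e$. By (1), $\partial U$ is $C$-thin with $C$ independent of $e$.

Lemma 1 now gives a constant $R'$, independent of $e$, and an orientation of each edge $e$ such that
$$y\in f(E)\ \text{ and }\ e\text{ points away from }yo\quad\Longrightarrow\quad y\in N_{R'}(W_e).\tag{$*$}$$

Fix $y_0\in f(E)$. By $(*)$ and (2), only finitely many edges point away from $y_0o$. So there is no infinite directed ray, and following the arrows leads to a vertex $v$ with no outgoing edge.

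For any $y\in f(E)$, either $yo=v$, in which case $y\in W_v$, or some edge at $v$ points away from $yo$. By $(*)$ and (2), $f(E)\subset N_{R'}(W_v)$. Since $E$ is not thin, neither is $W_v$, and (1) finishes the proof. ∎

### Recovering the coloured tree

For flats $E_1,E_2$, let $\delta(E_1,E_2)$ be the number of different colours of pieces on the geodesic between them in $T$. Say that a set has *degree* $d$ if its number of points in the $r$-ball about $1$ is comparable to $r^d$ for large $r$.

**Lemma 3.** *For all large $R$, the set $N_R(E_1)\cap N_R(E_2)$ has degree $n+1-\delta(E_1,E_2)$.*

*Proof.* The stabiliser of a flat $E=gA_\sigma$ has the basis $b_i(E)=g\sigma_ig^{-1}$, $0\le i\le n$, which does not depend on the choice of $g\in E$.

Two distinct flats in a piece of colour $c$ have the same $b_i$ for $i\ne c$, because $A_\tau$ is central in $A_\tau\times F(S)$. These $n$ elements generate the intersection of the two stabilisers. Indeed, a nontrivial element of $F(S)$ has only one axis in the Cayley tree, so it cannot stabilise two distinct cosets of the form $h\langle s\rangle$ with $s\in S$.

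Let $H$ be the intersection of the stabilisers of $E_1$ and $E_2$. It is the pointwise stabiliser of the geodesic between them. By induction along that geodesic, $H$ is generated by those $b_i(E_1)$ whose colour $i$ does not occur on it. So $H$ is conjugate to a coordinate subgroup of a chamber group, and has degree $n+1-\delta(E_1,E_2)$.

For large $R$, the set $N_R(E_1)\cap N_R(E_2)$ is nonempty and $H$-invariant. For each $x$ in it, choose $u_1,u_2$ of length at most $R$ with $xu_j\in E_j$. If $x$ and $y$ give the same pair $(u_1,u_2)$, then $yx^{-1}\in H$. The set is therefore a finite union of cosets $Hx$, and has the same degree as $H$. ∎

**Proposition 4.** *Suppose $K$ and $K'$ have shared chambers and $f:A_K\to A_{K'}$ is a quasi-isometry. Then $\Gamma(K)$ and $\Gamma(K')$ are bisimilar after a permutation of colours.*

*Proof.* **Flats.** By Proposition 2, for each flat $E$ we can choose a flat $\phi(E)$ with $f(E)$ in a bounded neighbourhood of $\phi(E)$. Do the same for a quasi-inverse of $f$. By Lemma 3, no flat lies in a bounded neighbourhood of a different flat. The two assignments are therefore inverse bijections.

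For each $R$ there is $R'$ such that $f$ maps $N_R(E_1)\cap N_R(E_2)$ into $N_{R'}(\phi E_1)\cap N_{R'}(\phi E_2)$. Lemma 3 gives $\delta(\phi E_1,\phi E_2)\le\delta(E_1,E_2)$. By symmetry, $\phi$ preserves $\delta$.

**Pieces.** Pieces containing a common flat have distinct colours. So $\delta(E_1,E_2)=1$ exactly when $E_1$ and $E_2$ are at distance $2$ in $T$. In a tree, vertices at pairwise distance $2$ have a common neighbour. Thus pieces correspond to the maximal sets of flats with pairwise $\delta=1$, and $\phi$ extends to an isomorphism $T\to T'$.

**Colours.** Consider a geodesic $E_0,X_1,E_1,\dots,X_m,E_m$ in $T$, where the $X_j$ are pieces and $m\ge2$. The equalities
$$\delta(E_0,E_{m-1})=\delta(E_1,E_m)=\delta(E_0,E_m)=\delta(E_1,E_{m-1})+1$$
hold exactly when $X_1$ and $X_m$ have the same colour and no piece between them has that colour. So $\phi$ and $\phi^{-1}$ preserve this relation between pieces. The equivalence relation it generates is "having the same colour". Hence, after a permutation, $\phi$ preserves colours.

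**Bisimilarity.** Identify $T$ with $T'$ by $\phi$, and let $\Lambda$ be the quotient of $T$ by its full group of colour-preserving automorphisms. Both $\Gamma(K)=T/A_K$ and $\Gamma(K')=T/A_{K'}$ map onto $\Lambda$. These maps are weak coverings, because an edge of $\Lambda$ at the image of a vertex $x\in T$ lifts to an edge at $x$. ∎

## 4. Bisimilar implies quasi-isometric

### Free groups with labelled lines

Fix a nonempty finite set $J$ of labels. Suppose we are given a finite set $S$ with $|S|\ge2$, a subset $M\subset S$, and a surjection $\lambda:M\to J$. The associated *line system* is $Y=F(S)\times M$, with metric
$$d\big((g,s),(h,t)\big)=d(g,h)+\mathbf 1_{s\ne t}.$$
The point $(g,s)$ has *label* $\lambda(s)$. The *shift* is $\theta(g,s)=(gs,s)$, and its orbits are called *lines*.

**Lemma 5.** *Let $Y,Y'$ be line systems with the same label set $J$. There is $L$ such that, for any $y\in Y$ and $y'\in Y'$ with the same label, some $L$-bilipschitz bijection $Y\to Y'$ preserves labels, commutes with the shifts, and sends $y$ to $y'$.*

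*Proof.* We place $Y$ in a tree, and cut the tree into blocks that each contain exactly one line of each label.

**The tree.** Let $\widehat Y$ be the graph with vertex set $Y\sqcup F(S)$. Call the vertices in $F(S)$ *hubs*. Join each $p\in Y$ to $\theta p$. Also join each hub $g$ to $(g,s)$ for $s\in M$, and to the hub $gs$ for $s\in S\setminus M$. Call the edges at hubs *bridges*.

Contracting the bridges from $g$ to the points $(g,s)$ gives the Cayley tree of $F(S)$. So $\widehat Y$ is a tree, and its path metric $\hat d$ is bilipschitz to $d$ on $Y$.

Root $\widehat Y$ at $y$, with children below parents. A vertex is a *top* if it is $y$ or is joined to its parent by a bridge.

**The block of a top $v$.** Descend from $v$ to a first point $(h,s)\in Y$, using at most two hubs. This is possible. If $v\in Y$, take $v$ itself. If $v$ is a hub with a child in $Y$, take that child. Otherwise $|M|=1$, so $S\ne M$. Then $v$ has a child that is a hub, and this hub has a child in $Y$.

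For each $j\in J$ choose $s_j\in\lambda^{-1}(j)$, with $s_{\lambda(s)}=s$. The *block* of $v$ consists of the hubs just used, the hub $hs$, which we call its *centre*, and the points
$$[j,k]=\theta^k(hs,s_j),\qquad (j,k)\in J\times\mathbb Z .$$
Note that $(h,s)=[\lambda(s),-1]$. The block is a subtree with highest vertex $v$, and $v$ is within distance $4$ of the centre.

The centre and the points $[j,k]$ span a copy of a tree $\mathcal B$ that depends only on $J$. It consists of the lines $\{j\}\times\mathbb Z$ and one extra vertex joined to every $(j,0)$.

**Numbering the exits.** An *exit* is an edge leading down out of the block. Exits are bridges, because the block contains every line that it meets. Exactly one exit starts at each $[j,k]$ with $|k|\ge2$. The other exits, which we call *central*, start within distance $4$ of the centre, and their number is bounded in terms of $|S|$.

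We index the exits bijectively by $J\times\mathbb Z$. Fix $j_0\in J$ and set aside the ray $\{(j_0,k):k\ge2\}$. For $(j,k)$ off this ray with $|k|\ge2$, give the exit at $[j,k]$ the index $(j,k)$. Match what is left in order, using these two lists:

* the central exits, followed by the exits at $[j_0,2],[j_0,3],\dots$;
* the indices with $|k|\le1$, followed by $(j_0,2),(j_0,3),\dots$.

The lists are offset by a bounded amount. So the exit with index $(j,k)$ starts within distance $\kappa$ of $[j,k]$, where $\kappa\ge4$ depends only on $|S|$.

**Addresses.** Start with the block of $y$. The lower end of each exit is a top. Form its block, and continue in this way. The resulting blocks partition $\widehat Y$, since the depths of successive tops increase.

The blocks correspond bijectively to the finite words $w$ in the alphabet $J\times\mathbb Z$: the word lists the exits taken to reach the block. So every point of $Y$ has a unique address $[j,k]_w$, and every address occurs.

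Do the same for $(Y',y')$, taking $\kappa$ large enough for both, and match points with equal addresses. This bijection preserves the label $j$ and commutes with the shift $k\mapsto k+1$. It sends $y$ to $y'$, since both have address $[j,-1]_\varnothing$, where $j$ is their common label.

**Distances.** Let $p\ne q$ be points of $Y$ with images $p',q'$. Suppose the geodesic $[p,q]$ meets $m$ blocks, so that $m\le\hat d(p,q)+1\le2\hat d(p,q)$. The geodesic $[p',q']$ passes through the corresponding blocks and exits.

Within a block, each end of the geodesic segment is an endpoint of the whole geodesic, the top of the block, or the start of an exit. So the ends of two corresponding segments lie within $\kappa$ of the same two points of $\mathcal B$, and the lengths of these segments differ by at most $4\kappa$. Therefore
$$\hat d(p',q')\le\hat d(p,q)+4\kappa m\le(1+8\kappa)\,\hat d(p,q).$$
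The same bound holds for the inverse. ∎

### Gluing

Suppose the set $\Sigma$ of shared chambers of $K$ is nonempty. Give $Z=A_K\times\Sigma$ the metric
$$d\big((g,\sigma),(h,\rho)\big)=d(g,h)+\mathbf 1_{\sigma\ne\rho}.$$
This is the path metric of a graph quasi-isometric to $A_K$.

Let $\mathbb Z^{n+1}$ act on $Z$, with the $i$-th generator acting by $(g,\sigma)\mapsto(g\sigma_i,\sigma)$. The orbits are the sets $Z_E=E\times\{\sigma\}$, one for each flat $E=gA_\sigma$. Thus $Z$ is the disjoint union of the flats.

**Proposition 6.** *Suppose $K$ and $K'$ have shared chambers, and $\Gamma(K)$ and $\Gamma(K')$ weakly cover a common graph $\Lambda$. Then there is a $\mathbb Z^{n+1}$-equivariant bilipschitz bijection $\Phi:Z\to Z'$.*

*Proof.* The *type* of a star, shared chamber, piece or flat is its image in $\Lambda$. The type of a point $(g,\sigma)$ is that of $\sigma$. By the weak covering property, the types of the neighbours of a vertex $x$ of $T$ or $T'$ are exactly the neighbours in $\Lambda$ of the type of $x$.

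**One piece.** Let $X=gA_P$ be a piece of colour $c$, with $P=\tau*S$. Let $Z_X$ be the union of the $Z_E$ over the flats $E\subset X$. Put $M=\{s\in S:\tau*s\in\Sigma\}$, and label each $s\in M$ by the type of $\tau*s$. This defines a line system $Y$ whose label set depends only on the type of $X$. The map
$$A_\tau\times Y\to Z_X,\qquad (a,(h,s))\mapsto(gah,\ \tau*s)$$
is an isometry for the sum metric. In these coordinates, the $c$-th generator of $\mathbb Z^{n+1}$ acts as the shift of $Y$, and the others act as the coordinate translations of $A_\tau=\mathbb Z^n$.

Take the product of a translation of $\mathbb Z^n$ with a map from Lemma 5. Since there are finitely many stars, we obtain a single constant $L$ for which the following holds.

> $(**)$ If pieces $X,X'$ have the same type, and $z\in Z_X$ and $z'\in Z'_{X'}$ have the same type, then some equivariant, type-preserving, $L$-bilipschitz bijection $Z_X\to Z'_{X'}$ sends $z$ to $z'$.

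Being equivariant, such a map matches the flats in $X$ bijectively with the flats in $X'$.

**All pieces.** Root $T$ and $T'$ at pieces of the same type, and use $(**)$ to define $\Phi$ on the root piece. Now proceed outwards.

Suppose $\Phi:Z_X\to Z'_{X'}$ has been defined, and $E$ is a child of $X$, matched with $E'$. The pieces containing $E$ have distinct colours, hence distinct types. The same holds for $E'$, and the same types occur. So type gives a bijection $X_1\mapsto X_1'$ from the children of $E$ to the children of $E'$.

Pick $z\in Z_E$. Define $\Phi:Z_{X_1}\to Z'_{X'_1}$ by applying $(**)$ to $z$ and $\Phi(z)$. The new and old maps are equivariant and agree at $z$, so they agree on the whole orbit $Z_E$. Since $T$ is a tree, there are no other overlaps to check.

This process builds an isomorphism $T\to T'$, together with an equivariant bijection $\Phi:Z\to Z'$ that restricts to an $L$-bilipschitz bijection $Z_X\to Z'_{X'}$ for every piece $X$.

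**The Lipschitz bound.** Call an edge of $Z$ *inner* if both its ends lie in one $Z_X$. Since $\Gamma(K)$ is connected, any two points $(g,\sigma)$ and $(g,\rho)$ are joined by at most $|\Sigma|$ inner edges. Every generator $a$ lies in some star, and if $\rho$ is a shared chamber of that star, then the edge from $(g,\rho)$ to $(ga,\rho)$ is inner.

So the ends of any edge of $Z$ are joined by at most $2|\Sigma|+1$ inner edges. Hence $\Phi$ is $(2|\Sigma|+1)L$-Lipschitz. The same argument applies to $\Phi^{-1}$. ∎

## 5. Proof of the theorem

Every $K\in\mathcal T_n$ falls into exactly one of three cases.

1. $K$ is a simplex. Then $\Gamma(K)$ is empty and $A_K=\mathbb Z^{n+1}$.
2. $K$ is a single star. Then $\Gamma(K)$ is one vertex and $A_K=\mathbb Z^n\times F(S)$ with $|S|\ge2$.
3. $K$ has a shared chamber. Then $\Gamma(K)$ has an edge.

Bisimilarity preserves the case. So does quasi-isometry: only case 1 has polynomial growth, and by Proposition 2 a group in case 3 is not quasi-isometric to a group in case 2, which has no flats in our sense.

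Within case 1, and within case 2, all the graphs agree up to a permutation of colours. All the groups are also quasi-isometric, since every nonabelian free group of finite rank embeds with finite index in the free group of rank two. Within case 3, the two implications are Propositions 4 and 6. ∎
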